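\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Boundedness of finitely additive measures]{Boundedness of finitely additive measures on JBW$^*$-algebras with application to module-valued 2-local triple derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a finitely additive measure on the projections of a JBW$^*$-algebra with no summand of type I$_n$, $2\le n<\infty$, is bounded as soon as it is bounded on each orthogonal sequence. On an arbitrary JBW$^*$-algebra, we describe the complex measures with the latter property modulo the bounded ones. As an application, every 2-local triple derivation from a continuous JBW$^*$-triple into a Banach triple module is a continuous triple derivation.
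\end{abstract}

\maketitle

\section{Introduction and Background}\label{sec:intro}

Let $J$ be a JBW$^*$-algebra, for instance a von Neumann algebra, with projection lattice $\PP(J)$, and let $X$ be a normed space. By a \emph{measure} we mean a mapping $\mu:\PP(J)\to X$ such that
\[
\mu(p+q)=\mu(p)+\mu(q)
\]
whenever $p$ and $q$ are orthogonal. For $e\in\PP(J)$ we put
\[
\|\mu\|_e=\sup\{\|\mu(p)\| : p\in\PP(J),\ p\le e\}\in[0,\infty].
\]
The measure is \emph{bounded} if $\|\mu\|_{\one}<\infty$. We call it \emph{orthogonally bounded} if $\sup_k\|\mu(p_k)\|<\infty$ for each sequence $(p_k)$ of mutually orthogonal projections, with a bound that may depend on the sequence. Countably additive measures, and in particular completely additive ones, are orthogonally bounded, since for them $\mu(p_k)\to0$.\smallskip

Boundedness is the hypothesis under which measures are known to be linear. Gleason's theorem \cite{Gleason} was extended to positive measures on von Neumann algebras by Christensen \cite{Chr} and Yeadon \cite{Yea}, and to bounded vector measures by Bunce and Wright \cite{BW92,BW94}. In the Jordan setting, the work of Bunce and Wright \cite{BW89} and of Matve\u{\i}chuk \cite{Matv} was recently completed by Escolano, Peralta and Villena.

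\begin{theorem}[\cite{EPV}]\label{t:EPV}
Let $J$ be a JBW$^*$-algebra with no direct summand of type I$_2$, and let $X$ be a Banach space. Every bounded measure $\mu:\PP(J)\to X$ extends to a bounded linear operator from $J$ to $X$.
\end{theorem}

The question of when boundedness is automatic was studied by Dorofeev and Sherstnev \cite{DS,Dor90,Dor92}. Dorofeev proved that completely additive complex measures are bounded on von Neumann algebras with no finite type I summand (see also \cite[\S6.1]{Ham}). Hamhalter, Kudaybergenov, Peralta and Russo \cite[Theorem 3.1]{HKPR} obtained the same conclusion for the JBW$^*$-algebras
\[
H(M,\beta)=\{x\in M:\beta(x)=x\},
\]
where $M$ is a continuous von Neumann algebra and $\beta$ is a $^*$-antiautomorphism of $M$ of order 2. They asked whether it holds for all JBW$^*$-algebras with no finite type I summand \cite[Problem 4.8]{HKPR}. The proofs in \cite{Dor92} and \cite{HKPR} pass to limits along monotone sequences of projections, and they apply a form of Theorem~\ref{t:EPV} in corners of the algebra.\smallskip

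In section~\ref{sec:bounded} we answer this question and remove the assumption of complete additivity: \emph{if $J$ has no summand of type I$_n$, $2\le n<\infty$, then every orthogonally bounded measure on $\PP(J)$ is bounded} (Theorem~\ref{t:main}). The hypothesis on the measure is obviously necessary, and we shall see that the hypothesis on $J$ is necessary too. To our knowledge the theorem is new already for von Neumann factors of type II$_1$. Its proof uses no linearity theorem. It rests on an explicit identity between four projections and on the Kochen--Specker theorem. For functionals which are assumed to be linear, the passage from abelian subalgebras to the whole algebra is due to Ringrose \cite{Rin} and Cuntz \cite{Cuntz}.\smallskip

In section~\ref{sec:typeI} we allow $J$ to be arbitrary. A complex measure turns out to be orthogonally bounded exactly when it is the sum of a bounded measure and of finitely many measures, each localized at one character of the centre of a type I$_n$ summand (Theorem~\ref{t:structure}). It follows that all completely additive complex measures on $\PP(J)$ are bounded if and only if no direct summand of $J$ is a \emph{factor} of type I$_n$, $2\le n<\infty$ (Corollary~\ref{c:class}).\smallskip

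The boundedness theorem of \cite{HKPR} was designed for the study of 2-local derivations, which began with \v{S}emrl \cite{Semrl}. On von Neumann algebras, 2-local derivations and 2-local triple derivations are linear by \cite{AK} and \cite{KOPR}, respectively. Tian and Xu \cite{TX} have now extended the first of these results to weak-2-local derivations on all C$^*$-algebras. For 2-local triple derivations on continuous JBW$^*$-triples, linearity is \cite[Theorem 4.7]{HKPR}. These theorems concern mappings of a space into itself, and \cite[Problem 4.9(c)]{HKPR} asks whether the last one holds for mappings into a Jordan triple module. A module need not carry a weak$^*$ topology, so complete additivity is not available there, but orthogonal boundedness is. In section~\ref{sec:2local} we use this to give an affirmative answer for all Banach triple modules (Theorem~\ref{t:2local}).\smallskip

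We now fix some notation and list the facts on JBW$^*$-algebras that will be used. We write $Z(J)$ for the centre of $J$, $c(p)$ for the central cover of a projection $p$, and $zx$ for $z\circ x$ when $z$ is central.

\begin{enumerate}[(S1)]
\item The unit is an orthogonal sum of central projections
\[
\one=z_c+z_\infty+\sum_{n=1}^\infty z_n
\]
with the following properties. There is no nonzero abelian projection below $z_c$. The unit $z_n$ of the type I$_n$ summand is the sum of $n$ orthogonal abelian projections with central cover $z_n$. The projection $z_\infty$ is an orthogonal sum of central projections, each of which is the sum of an infinite orthogonal family of abelian projections with a common central cover. Moreover, two abelian projections with the same central cover are exchanged by a symmetry \cite[5.1.5, 5.3.2, 5.3.3, 5.3.5]{HOS}.

\item Each projection below $z_c$ is the sum of two orthogonal projections exchanged by a symmetry \cite[5.2.14]{HOS}.

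\item If $z_2=z_3=0$, then $J_{sa}$ is a reversible JW-algebra \cite[7.2.7, 5.3.10]{HOS}. Hence $J_{sa}$ is the self-adjoint part of the weakly closed real $^*$-algebra of operators $R$ which it generates. Thus $J$ and $R$ have the same projections, and the central projections of $J$ are central in $R$.
\end{enumerate}

A unital weakly closed real $^*$-algebra of operators $R$ will be called a \emph{real von Neumann algebra}. For projections in $R$ we write $p\sim q$ if $v^*v=p$ and $vv^*=q$ for some $v\in R$, and $p\precsim q$ if $p\sim q'\le q$ for some $q'$. Projections exchanged by a symmetry are equivalent, and equivalence is additive over arbitrary orthogonal families.\smallskip

For JB$^*$-triples we follow the terminology of \cite{HKPR}. If $u$ is a tripotent in a JBW$^*$-triple $W$, the Peirce space $W_2(u)$ is a JBW$^*$-algebra with unit $u$. Each $x\in W$ is positive in $W_2(r(x))$, where $r(x)$ is the range tripotent of $x$. The norm-closed complex subtriple $W_x$ generated by $x$ is triple isomorphic to a commutative C$^*$-algebra. A JBW$^*$-triple is \emph{continuous} if it has no summand of type I. By a theorem of Horn and Neher \cite[(1.20)]{HN}, it is then isomorphic to
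\begin{equation}\label{eq:HN}
pV\oplus H(M,\beta),
\end{equation}
with $V$ and $M$ continuous von Neumann algebras and $p$ a projection in $V$.

\section{Boundedness of orthogonally bounded measures on JBW$^*$-algebras}\label{sec:bounded}

This section is devoted to our main theorem, which we state in the notation of (S1).

\begin{theorem}\label{t:main}
Let $J$ be a JBW$^*$-algebra, let $X$ be a normed space, and let $\mu:\PP(J)\to X$ be an orthogonally bounded measure. Then there is an integer $N$ such that
\[
\|\mu\|_{\one-(z_2+\dots+z_N)}<\infty .
\]
In particular, $\mu$ is bounded if $J$ has no direct summand of type I$_n$ with $2\le n<\infty$.
\end{theorem}

Together with Theorem~\ref{t:EPV}, this yields a Mackey--Gleason theorem in which no uniform bound is assumed.

\begin{corollary}\label{c:gleason}
Let $J$ be a JBW$^*$-algebra with no direct summand of type I$_n$, $2\le n<\infty$, and let $X$ be a Banach space. A measure $\mu:\PP(J)\to X$ extends to a bounded linear operator on $J$ if and only if it is orthogonally bounded. \qed
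\end{corollary}

Orthogonal boundedness of $\mu$ will be used in the following equivalent form:
\begin{equation}\label{eq:ob}
\text{there is no orthogonal sequence $(e_k)$ in $\PP(J)$ with $\|\mu\|_{e_k}>k$ for all $k$.}
\end{equation}
As in the classical Boolean argument and in \cite[Lemma 4]{Dor92}, we therefore look for many orthogonal corners on which $\mu$ is unbounded. Lemma~\ref{l:four} will allow us to shrink such a corner, and Lemma~\ref{l:KS} will turn one small corner into two orthogonal ones.

\subsection{An estimate by four corners}

In the next proof, the auxiliary projection $q$ is in the spirit of the dilations used in \cite{Chr}, and the spectral cut at $\frac12$ is modelled on \cite[Lemma 9]{Dor92}.

\begin{lemma}\label{l:four}
Let $R$ be a real von Neumann algebra, and let $e_0,\dots,e_4$ be mutually orthogonal projections in $R$ with sum $\one$ and with $e_0\precsim e_4$. Then every measure $\mu$ on the projections of $R$ satisfies
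\[
\|\mu\|_{\one}\le 8C,\qquad\text{where } C=\max_{0\le i\le3}\|\mu\|_{\one-e_i}.
\]
\end{lemma}

\begin{proof}
We begin by showing that, for a projection $p$,
\begin{equation}\label{eq:near}
pe_0p\ge\tfrac12p\quad\Longrightarrow\quad\|\mu(p)\|\le3C .
\end{equation}
Fix such a $p$, put $e=e_0+e_4$, and consider the following elements of $pRp$:
\[
a=pe_0p,\qquad h=pep,\qquad m=p(e_2+e_3)p,\qquad d=p(e_2-e_3)p .
\]
All inverses below are taken in $pRp$. We have $h\ge a\ge\frac12p$, $m\le p-h\le\frac12p$ and $-m\le d\le m$. Hence $dh^{-1}d\le2d^2\le\frac12p$, and we may define
\[
k=(p-m-dh^{-1}d)^{1/2}\in pRp .
\]

The partial isometry $e_0a^{-1/2}$ shows that $p\precsim e_0$. Since $e_0\precsim e_4$, there is $s\in R$ with $s^*s=p$ and $e_4s=s$. The element $b=s-e_0a^{-1}s$ satisfies $b=ebp$ and $pb=ps-aa^{-1}s=0$. Its two terms have orthogonal ranges, so $b^*b\ge s^*s=p$. Thus $y=b(b^*b)^{-1/2}$ satisfies
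\[
y^*y=p,\qquad ey=y,\qquad py=0 .
\]
Now put
\[
w=(e_2-e_3)p-eh^{-1}d+yk .
\]
The three terms have mutually orthogonal ranges, because $(e_2-e_3)e=0$ and $y^*ep=y^*p=0$. Consequently
\[
w^*w=m+dh^{-1}d+k^2=p,\qquad pw=d-hh^{-1}d=0 .
\]
It follows that $q=ww^*$ is a projection orthogonal to $p$. It also follows that $v_\pm=(p\pm w)/\sqrt2$ satisfy $v_\pm^*v_\pm=p$ and $v_+^*v_-=0$. Hence $q_\pm=v_\pm v_\pm^*$ are orthogonal projections, and
\[
p+q=q_++q_- .
\]
From the formula for $w$ we read off $e_1w=0$, $e_2v_-=0$ and $e_3v_+=0$. Therefore $q\le\one-e_1$, $q_-\le\one-e_2$ and $q_+\le\one-e_3$. As $\mu(p)=\mu(q_+)+\mu(q_-)-\mu(q)$, this proves \eqref{eq:near}.\smallskip

Let now $p$ be any projection. The element $t=(p-e_0)^2$ commutes with $p$ and $e_0$, and
\[
pt=p-pe_0p,\qquad(\one-p)t=(\one-p)e_0(\one-p).
\]
Let $f$ be the spectral projection of $t$ for the interval $(\frac12,1]$. By these identities, both $p'=p(\one-f)$ and $p''=(\one-p)f$ satisfy the hypothesis of \eqref{eq:near}. Since $f$ commutes with $p$ and $e_0$,
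\[
\mu(p)=\mu(p')+\mu(f)-\mu(p'')=\mu(p')-\mu(p'')+\mu(fe_0)+\mu(f(\one-e_0)).
\]
Here $fe_0\le\one-e_1$ and $f(\one-e_0)\le\one-e_0$, so $\|\mu(p)\|\le3C+3C+C+C$.
\end{proof}

\subsection{Splitting an unbounded corner}\label{ss:split}

In this subsection $J$ is a JBW$^*$-algebra with $z_1=z_2=z_3=0$, $R$ is the real von Neumann algebra given by (S3), and $\mu:\PP(J)\to X$ is any measure. Put
\[
t_N=\one-(z_1+\dots+z_N).
\]
A projection $e$ will be called \emph{tame} if $\|\mu\|_{t_Ne}<\infty$ for some $N$ (and then for all larger $N$), and \emph{wild} otherwise. When $J$ has no finite type I summand, $e$ is wild precisely when $\|\mu\|_e=\infty$.\smallskip

We shall need the theorem of Kochen and Specker \cite{KS} (see also \cite[\S7.3]{Ham}): \emph{there is no subset of the unit sphere of $\mathbb{R}^3$ which contains exactly one vector of each orthonormal basis.}

\begin{lemma}\label{l:KS}
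Let $f_1,f_2,f_3$ be mutually orthogonal equivalent projections, and suppose that $f_1$ is wild. Then $f_1+f_2+f_3$ dominates two orthogonal wild projections, both equivalent to $f_1$.
\end{lemma}

\begin{proof}
Write $f=f_1$, and choose $v_i\in R$ with $v_i^*v_i=f$, $v_iv_i^*=f_i$ and $v_1=f$. For a unit vector $\xi\in\mathbb{R}^3$ and a projection $p\le f$, put
\[
v_\xi=\xi_1v_1+\xi_2v_2+\xi_3v_3,\qquad p_\xi=v_\xi pv_\xi^* .
\]
Then $v_\xi^*v_\eta=\langle\xi,\eta\rangle f$. Hence $p_\xi$ is a projection equivalent to $p$, we have $p_\xi\le f_\xi\le f_1+f_2+f_3$, and $f_\xi\perp f_\eta$ when $\xi\perp\eta$. For each orthonormal basis $\xi,\eta,\zeta$ we have $p_\xi+p_\eta+p_\zeta=\sum_iv_ipv_i^*$, and so
\begin{equation}\label{eq:frame}
\mu(p)=\mu(p_\xi)+\mu(p_\eta)+\mu(p_\zeta)-\mu(v_2pv_2^*)-\mu(v_3pv_3^*).
\end{equation}

Suppose that the lemma fails, and let $\Omega$ be the set of those $\xi$ for which $f_\xi$ is wild. Then $\Omega$ contains at most one vector of each orthonormal basis, and $f_2$ and $f_3$ are tame. If some orthonormal basis $\xi,\eta,\zeta$ missed $\Omega$, then for large $N$ all five terms on the right of \eqref{eq:frame} would be bounded uniformly in $p\le t_Nf$, because $t_N$ is central. This is impossible, as $f$ is wild. So $\Omega$ contains exactly one vector of each orthonormal basis, contrary to the Kochen--Specker theorem.
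\end{proof}

To iterate the construction we need projections that can be divided again and again. We call a projection $e$ \emph{large} if
\begin{enumerate}[(L1)]
\item $z_\infty e$ is the sum of an infinite sequence of mutually orthogonal equivalent projections;
\item there are positive integers $k_n\to\infty$ such that, for each $n$, $z_ne$ is the sum of $k_n$ mutually orthogonal equivalent projections.
\end{enumerate}
The summands are allowed to be zero. A projection equivalent to a large one is large. The unit is large by (S1): take $k_n=n$, and for (L1) partition each of the infinite families into a sequence of subfamilies of equal cardinality.

\begin{lemma}\label{l:split}
Every large wild projection dominates two orthogonal large wild projections.
\end{lemma}

\begin{proof}
Let $e$ be large and wild. Each $t_Ne$ is again large and wild, so after replacing $e$ by one of these we may assume that $k_n\ge240$ for all $n$. Write
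\[
k_n=16\,l_n+\rho_n,\qquad0\le\rho_n\le15\le l_n .
\]
Arrange the summands of $z_ne$ into $16$ groups of $l_n$, leaving $\rho_n$ over. Arrange the summands of $z_\infty e$ into $16$ infinite groups. Using (S2) four times, divide $z_ce$ into $16$ equivalent parts. Adding up, we obtain an orthogonal decomposition
\[
e=r+g_1+\dots+g_{16},\qquad g_1\sim\dots\sim g_{16},\qquad r\precsim g_1 .
\]
Since $l_n\to\infty$, the projection $e_S=r+\sum_{j\in S}g_j$ is large for every nonempty $S\subseteq\{1,\dots,16\}$.\smallskip

Among the sets $S$ with at least four elements for which $e_S$ is wild, choose a minimal one. Suppose that it contains five distinct indices $j_0,\dots,j_4$. By minimality, there is an $N$ with
\[
\|\mu\|_{t_N(e_S-g_{j_i})}<\infty\qquad(i=0,1,2,3).
\]
Apply Lemma~\ref{l:four} to the algebra $t_Ne_SRe_S$, with $e_i=t_Ng_{j_i}$ for $i\le3$. The remaining projection $e_4$ dominates $t_Ng_{j_4}$, so $e_0\precsim e_4$. The lemma shows that $e_S$ is tame, a contradiction. Thus $S$ has exactly four elements.\smallskip

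There are twelve indices outside $S$, and $e_S$ is equivalent to a subprojection of the sum of any five of the $g_j$. Hence $e-e_S$ dominates two orthogonal projections equivalent to $e_S$. By Lemma~\ref{l:KS}, $e$ dominates two orthogonal wild projections equivalent to $e_S$, and these are large.
\end{proof}

\subsection{General case}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Consider first the direct summand $(\one-z_1-z_2-z_3)J$, to which subsection~\ref{ss:split} applies. Its unit $q_0$ is large. If $q_0$ were wild, Lemma~\ref{l:split} would give, by induction, large wild projections $q_k$ and $e_k$ with $q_k\perp e_k$ and $q_k+e_k\le q_{k-1}$. The $e_k$ would be mutually orthogonal with $\|\mu\|_{e_k}=\infty$, contradicting \eqref{eq:ob}. So $q_0$ is tame, that is,
\[
\|\mu\|_{\one-(z_1+\dots+z_N)}<\infty\quad\text{for some }N\ge3 .
\]

For orthogonal central projections $z,z'$ we have $\|\mu\|_{z+z'}\le\|\mu\|_z+\|\mu\|_{z'}$. It therefore remains to show that $\|\mu\|_{z_1}<\infty$. The projections below $z_1$ are central, and the usual Boolean argument applies. Indeed, let $q\le z_1$ satisfy $\|\mu\|_q=\infty$, and let $k\in\mathbb{N}$. Choose $p\le q$ with $\|\mu(p)\|>\|\mu(q)\|+k$. Then $\mu(p)$ and $\mu(q-p)$ both have norm greater than $k$, and $\mu$ is unbounded below at least one of $p$ and $q-p$. We set the other one aside and continue below this one. If we could start with $q=z_1$, we would again contradict \eqref{eq:ob}.
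\end{proof}

\begin{remark}
Apart from continuous functional calculus, the proof used only spectral projections, the type decomposition, halving in the continuous part, and additivity of equivalence. All of these are available in an AW$^*$-algebra \cite{Ber}. Taking this algebra for $R$, we see that Theorem~\ref{t:main} holds for AW$^*$-algebras as well.
\end{remark}

\section{Measures on JBW$^*$-algebras with finite type I summands}\label{sec:typeI}

In this section $J$ is an arbitrary JBW$^*$-algebra and $\mathcal{Z}$ is the Boolean algebra of its central projections. We identify the characters of $Z(J)$ with the Boolean homomorphisms of $\mathcal{Z}$ onto $\{0,1\}$. A character $\omega$ is said to be \emph{of finite type} if $\omega(z_n)=1$ for some $n$ with $2\le n<\infty$. A measure $\mu$ is \emph{localized at $\omega$} if
\[
\mu(zp)=0\qquad\text{for all $p\in\PP(J)$ and all $z\in\mathcal{Z}$ with $\omega(z)=0$.}
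\]
The next theorem shows that localized measures account for all failures of boundedness.

\begin{theorem}\label{t:structure}
A measure $\mu:\PP(J)\to\mathbb{C}$ is orthogonally bounded if and only if
\[
\mu=\nu+\mu_1+\dots+\mu_m\qquad(m\ge0),
\]
where $\nu$ is a bounded measure and each $\mu_j$ is a measure localized at a character $\omega_j$ of finite type. If $\mu$ is countably {\rm(}respectively, completely{\rm)} additive, then the $\omega_j$ can be chosen countably {\rm(}respectively, completely{\rm)} additive on $\mathcal{Z}$.
\end{theorem}

We first examine localized measures. The use of a discontinuous additive function in part $(b)$ is the classical way of producing unbounded measures on matrix algebras.

\begin{lemma}\label{l:local}
Let $\omega$ be a character of finite type.
\begin{enumerate}[$(a)$]
\item Every measure localized at $\omega$ is orthogonally bounded. It is countably {\rm(}respectively, completely{\rm)} additive whenever $\omega$ is.
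\item There is an unbounded real measure localized at $\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n\ge2$ be such that $\omega(z_n)=1$.\smallskip

$(a)$ Let $\mu$ be localized at $\omega$, let $(p_i)$ be an orthogonal family of projections, and put $F=\{i:\omega(c(p_i))=1\}$. We claim that $F$ has at most $n$ elements. Suppose that $i_0,\dots,i_n\in F$ are distinct. Then $z=z_nc(p_{i_0})\cdots c(p_{i_n})$ is nonzero, since $\omega(z)=1$. Each $zp_{i_j}$ has central cover $z$, so it dominates an abelian projection with central cover $z$. By (S1), the centre-valued trace of $z_nJ$ takes the value $z/n$ on such an abelian projection. This gives $(n+1)z/n\le z$, which is absurd.

For $i\notin F$ we have $\mu(p_i)=\mu(c(p_i)p_i)=0$. Thus $\mu$ is orthogonally bounded. Suppose that $\omega$ is completely additive, or that it is countably additive and the family is countable. Then $\omega$ vanishes on $\bigvee_{i\notin F}c(p_i)$. Hence $\mu(\sum_{i\notin F}p_i)=0$, and $\mu(\sum_ip_i)=\sum_i\mu(p_i)$.\smallskip

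$(b)$ By (S1) there are orthogonal abelian projections $e,e'$ with central cover $z_n$ which are exchanged by a symmetry $s$. Since $e$ is abelian, $z\mapsto ze$ is an isomorphism of $z_nZ(J)$ onto $U_e(J)$ \cite[5.2.17]{HOS}. So we can define a state $\varphi$ on $J$ by putting $\varphi(a)=\omega(z)$ when $U_e(a)=ze$. It satisfies $0\le\varphi(zp)\le\varphi(z)=\omega(z)$ for $z\in\mathcal{Z}$ and $p\in\PP(J)$.

The element $x=2e\circ s$ satisfies $x^2=e+e'$ and $e\circ x=e'\circ x=\frac12x$. Therefore
\[
p_\theta=(\cos^2\theta)\,e+(\sin^2\theta)\,e'+(\sin\theta\cos\theta)\,x
\]
is a projection, and $\varphi(p_\theta)=\cos^2\theta$. Let $A:\mathbb{R}\to\mathbb{R}$ be a discontinuous additive function. It is unbounded on $[0,1]$, so $p\mapsto A(\varphi(p))$ is an unbounded measure localized at $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:structure}]
Sufficiency follows from Lemma~\ref{l:local}$(a)$. Assume that $\mu$ is orthogonally bounded, and consider the ideal
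\[
\mathcal{I}=\{z\in\mathcal{Z}:\|\mu\|_z<\infty\}
\]
of $\mathcal{Z}$. We may suppose that $\one\notin\mathcal{I}$. The number $K=\sup_{z\in\mathcal{I}}\|\mu\|_z$ is finite. Otherwise, the inequality $\|\mu\|_z\le\|\mu\|_{z(\one-z')}+\|\mu\|_{z'}$ would let us choose inductively an orthogonal sequence in $\mathcal{I}$ violating \eqref{eq:ob}.

The Boolean algebra $\mathcal{Z}/\mathcal{I}$ is finite. Otherwise it would contain an infinite sequence of disjoint nonzero elements, and this would lift to an orthogonal sequence in $\mathcal{Z}\setminus\mathcal{I}$, again violating \eqref{eq:ob}. Choose a partition $\one=y_1+\dots+y_m$ in $\mathcal{Z}$ which represents the atoms of $\mathcal{Z}/\mathcal{I}$. Define characters $\omega_j$ by
\[
\omega_j(z)=0\iff zy_j\in\mathcal{I}.
\]
By Theorem~\ref{t:main}, $\one-(z_2+\dots+z_N)\in\mathcal{I}$ for some $N$. Hence each $\omega_j$ is of finite type.\smallskip

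For $p\in\PP(J)$, the limit
\[
\nu(p)=\lim_{z\in\mathcal{I}}\mu(zp)
\]
exists along the upward directed set $\mathcal{I}$. Indeed, if this net were not Cauchy, there would be $\varepsilon>0$ and an orthogonal sequence $(c_k)$ in $\mathcal{I}$ with $|\mu(c_kp)|\ge\varepsilon$. Some finite sum of the numbers $\mu(c_kp)$ would then have modulus greater than $K$, which is impossible. Clearly $\nu$ is a measure bounded by $K$, and $\nu(zp)=\mu(zp)$ for $z\in\mathcal{I}$. So $\mu_j(p)=(\mu-\nu)(y_jp)$ defines a measure localized at $\omega_j$, and $\mu=\nu+\sum_j\mu_j$.\smallskip

Finally, let $\mu$ be completely additive, and let $(c_i)$ be an orthogonal family in $\mathcal{Z}$ with $\omega_j(c_i)=0$ for all $i$. For $p\le y_j\sum_ic_i$ we have $\mu(p)=\sum_i\mu(c_ip)$, and every finite partial sum has modulus at most $K$. Hence $y_j\sum_ic_i\in\mathcal{I}$, that is, $\omega_j(\sum_ic_i)=0$. Thus $\omega_j$ is completely additive. The same argument with sequences settles the countably additive case.
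\end{proof}

\begin{corollary}\label{c:class}
Let $J$ be a JBW$^*$-algebra.
\begin{enumerate}[$(a)$]
\item All orthogonally bounded complex measures on $\PP(J)$ are bounded if and only if $J$ has no direct summand of type I$_n$ with $2\le n<\infty$.
\item All completely additive complex measures on $\PP(J)$ are bounded if and only if no direct summand of $J$ is a factor of type I$_n$ with $2\le n<\infty$.
\item All countably additive complex measures on $\PP(J)$ are bounded if and only if no character of finite type is countably additive.
\end{enumerate}
\end{corollary}

\begin{proof}
Characters of finite type exist exactly when $z_n\ne0$ for some $n$ with $2\le n<\infty$. A character is completely additive exactly when it takes the value $1$ on a minimal central projection. Now apply Theorem~\ref{t:structure} and Lemma~\ref{l:local}.
\end{proof}

Part $(b)$ contains the affirmative answer to \cite[Problem 4.8]{HKPR}; for von Neumann algebras it goes back to Dorofeev \cite{Dor90,Dor92}. A character which is countably but not completely additive induces a countably complete nonprincipal ultrafilter on some orthogonal family in $\mathcal{Z}$. Hence the conditions in $(b)$ and $(c)$ coincide if $Z(J)$ is $\sigma$-finite, and they coincide for every $J$ if there are no measurable cardinals.

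\section{2-local triple derivations from continuous JBW$^*$-triples into modules}\label{sec:2local}

A \emph{Banach triple module} over a JB$^*$-triple $W$ is a complex Banach space $X$ with three continuous $X$-valued products
\[
\{x,a,b\},\qquad\{a,x,b\},\qquad\{a,b,x\}\qquad(a,b\in W,\ x\in X).
\]
These are required to be linear and symmetric in the outer variables, to be conjugate linear in the middle one, and to satisfy the Jordan identity whenever exactly one of its five entries lies in $X$. The triple $W$ is a module over itself. A \emph{triple derivation} is a linear mapping $D:W\to X$ with
\[
D\{a,b,c\}=\{Da,b,c\}+\{a,Db,c\}+\{a,b,Dc\}\qquad(a,b,c\in W).
\]
Replacing $X$ by its conjugate space turns these into the modules and the conjugate linear derivations of Peralta and Russo \cite{PR}, so the two conventions are equivalent. A mapping $\Delta:W\to X$ is a \emph{2-local triple derivation} if, for each pair of points of $W$, some triple derivation agrees with $\Delta$ at both. Neither $\Delta$ nor these derivations are assumed to be continuous.\smallskip

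Our aim is the following theorem, which for $X=W$ is \cite[Theorem 4.7]{HKPR}.

\begin{theorem}\label{t:2local}
Let $W$ be a continuous JBW$^*$-triple and let $X$ be a Banach triple $W$-module. Every 2-local triple derivation $\Delta:W\to X$ is a continuous triple derivation.
\end{theorem}

\subsection{Quasi-linear mappings}

Let $W$ be a JBW$^*$-triple and let $X$ be a complex Banach space. We call a mapping $T:W\to X$ \emph{quasi-linear} if its restriction to each of the subtriples $W_x$ is linear and bounded. No common bound for these restrictions is required.

\begin{lemma}\label{l:abelian}
Let $T:W\to X$ be quasi-linear.
\begin{enumerate}[$(a)$]
\item If $u$ is a tripotent and $A$ is an associative JBW$^*$-subalgebra of $W_2(u)$ containing $u$, then $T|_A$ is linear and bounded.
\item If $x$ and $y$ are orthogonal, then $T(x+y)=T(x)+T(y)$.
\item If $T$ vanishes on all tripotents, then $T=0$.
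\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ The algebra $A$ is a commutative von Neumann algebra, on which the triple product of $W$ is $ab^*c$. Any countable subset of $A$ lies in the C$^*$-subalgebra $B$ generated by $u$ and some sequence of projections $(q_k)$. The element $x=u+\sum_{k\ge1}3^{-k}q_k$ separates the characters of $B$ and has spectrum in $[1,2]$. So the odd polynomials in $x$ are dense in $B$, and $B=W_x$. Thus $T$ is linear and bounded on every separable subspace of $A$, and hence on $A$.

$(b)$ The elements $x$ and $y$ are positive and orthogonal in $W_2(r(x)+r(y))$, so they lie in a common algebra $A$ as in $(a)$.

$(c)$ Each $x\in W$ lies in such an algebra $A\subseteq W_2(r(x))$. The projections of $A$ are tripotents of $W$, and they span a norm dense subspace of $A$.
\end{proof}

We say that $\beta$ is \emph{central} if it fixes the centre of $M$ pointwise. The extension of tripotents to unitaries in the next proof is closely related to results of Hamhalter, Kalenda and Peralta \cite{HKP}; we give a direct argument. We use the comparison theory of projections freely, in particular the fact that equivalent finite projections are unitarily equivalent \cite[\S V.1]{Tak}.

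\begin{lemma}\label{l:unital}
Let $M$ be a continuous von Neumann algebra. Let $J$ be either $M$, or a continuous JBW$^*$-algebra $H(M,\beta)$ with $\beta$ central. Then every quasi-linear mapping $T:J\to X$ is linear and bounded.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:abelian}$(a)$, the restriction of $T$ to $\PP(J)$ is an orthogonally bounded measure. By Corollary~\ref{c:gleason}, it extends to a bounded linear operator on $J$. Subtracting this operator, we may assume that $T$ vanishes on $\PP(J)$, and we must show that $T=0$.

A unitary $u\in J$ generates a commutative von Neumann algebra contained in $J$, so $T(u)=0$ by Lemma~\ref{l:abelian}$(a)$. Call a tripotent $v\in J$ \emph{extendable} if $v+w$ is unitary for some tripotent $w\in J$ orthogonal to $v$. Then $v-w$ is unitary too, and Lemma~\ref{l:abelian}$(b)$ gives
\[
2T(v)=T(v+w)+T(v-w)=0 .
\]
By Lemma~\ref{l:abelian}$(b)$ and $(c)$, it now suffices to write each tripotent $v\in J$ as an orthogonal sum of at most two extendable ones.\smallskip

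Suppose that $J=M$. Write $v^*v=p_1+p_2$ with $p_1\sim p_2$, and put $v_i=vp_i$ and $q_i=v_iv_i^*$. We have to check that $\one-p_i\sim\one-q_i$. After a central decomposition, we may assume that $p_1$ is either finite or properly infinite. In the first case $p_i$ and $q_i$ are unitarily equivalent. In the second case $p_2\sim p_1+p_2$, so
\[
\one-p_1=p_2+(\one-v^*v)\sim\one .
\]
In the same way $\one-p_2$, $\one-q_1$ and $\one-q_2$ are equivalent to $\one$.\smallskip

Suppose that $J=H(M,\beta)$ with $\beta$ central. Every projection $q\in M$ is then equivalent to $\beta(q)$. Indeed, by comparison there is a central projection $z$ with $zq\precsim z\beta(q)$ and $(\one-z)\beta(q)\precsim(\one-z)q$, and applying $\beta$ gives the reverse relations. Now write $\one-vv^*=p_1+p_2$ with $p_1\sim p_2$, and choose $y\in M$ with $yy^*=p_1$ and $y^*y=\beta(p_2)$. The partial isometries $v$, $y$, $\beta(y)$ have final projections $vv^*$, $p_1$, $p_2$ and initial projections $\beta(vv^*)$, $\beta(p_2)$, $\beta(p_1)$, respectively. Hence $w=y+\beta(y)$ is a tripotent of $J$ orthogonal to $v$, and $v+w$ is unitary.
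\end{proof}

\begin{lemma}\label{l:ideal}
Let $p$ be a projection in a continuous von Neumann algebra $V$. Then every quasi-linear mapping $T:pV\to X$ is linear and bounded.
\end{lemma}

\begin{proof}
We first observe that
\begin{equation}\label{eq:corner}
\text{$T$ is linear and bounded on $pVq$ for every projection $q\precsim p$.}
\end{equation}
If $q\sim p$, then $pVq$ is triple isomorphic to the continuous von Neumann algebra $pVp$, and Lemma~\ref{l:unital} applies. In general it suffices to find $q'\ge q$ with $q'\sim p$, and we may treat separately the central parts on which $p$ is properly infinite and finite. On the first, take $q'=p\vee q$. On the second, $q$ is unitarily equivalent to a subprojection of $p$, and we take for $q'$ the corresponding unitary conjugate of $p$.

We shall also use a standard consequence of Kaplansky's formula: if $q_k\precsim a_k$ for a finite or infinite sequence of mutually orthogonal projections $a_k$, then $\bigvee_kq_k\precsim\sum_ka_k$.\smallskip

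Let $p=p_1+\dots+p_l$ be a decomposition into projections, and let $x\in pV$ have right support $q$. Then $q\precsim p$ and all the $p_ix$ lie in $pVq$. By \eqref{eq:corner},
\begin{equation}\label{eq:rows}
T(x)=T(p_1x)+\dots+T(p_lx).
\end{equation}
Take $l=2$ and $p_1\sim p_2$, and let $x,y\in pV$. The right supports of $p_ix$ and $p_iy$ are both $\precsim p_i$, so their supremum is $\precsim p$. By \eqref{eq:corner}, $T(p_ix+p_iy)=T(p_ix)+T(p_iy)$. Summing over $i$ and using \eqref{eq:rows}, we see that $T$ is additive. Being homogeneous, it is linear.\smallskip

Suppose that $T$ is unbounded, and choose $x_k$ in the unit ball with $\|T(x_k)\|>k2^k$. By repeated halving, there are mutually orthogonal projections $a_k\le p$ such that $p$ is the sum of $2^k$ projections equivalent to $a_k$. By \eqref{eq:rows}, one of these $2^k$ projections, say $b_k$, satisfies $\|T(b_kx_k)\|>k$. The right support $q_k$ of $b_kx_k$ satisfies $q_k\precsim a_k$, so $q=\bigvee_kq_k\precsim p$. But $T$ is unbounded on the unit ball of $pVq$, contrary to \eqref{eq:corner}.
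\end{proof}

\begin{proposition}\label{p:quasi}
Every quasi-linear mapping from a continuous JBW$^*$-triple into a Banach space is linear and bounded.
\end{proposition}

\begin{proof}
Write the triple as in \eqref{eq:HN}. By Zorn's lemma there is a maximal central projection $z\in M$ with $z\beta(z)=0$. Put $z_0=\one-z-\beta(z)$. If $c\le z_0$ is a central projection, then $c'=c(\one-\beta(c))$ satisfies $c'\beta(c')=0$. By maximality $c'=0$, so $c\le\beta(c)$, and hence $c=\beta(c)$. Thus $\beta$ is central on $z_0M$. The mapping $x\mapsto(zx,z_0x)$ identifies $H(M,\beta)$ with $zM\oplus H(z_0M,\beta)$.

By Lemmas~\ref{l:unital} and \ref{l:ideal}, a quasi-linear mapping is linear and bounded on each of the three summands $pV$, $zM$ and $H(z_0M,\beta)$. These are mutually orthogonal, so Lemma~\ref{l:abelian}$(b)$ finishes the proof.
\end{proof}

\subsection{2-local triple derivations}

We shall use the theorem of Peralta and Russo \cite{PR} that every triple derivation from a C$^*$-algebra into a Banach triple module is continuous.

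\begin{proof}[Proof of Theorem~\ref{t:2local}]
Fix $a\in W$ and a triple derivation $D:W\to X$ with $D(a)=\Delta(a)$. Since $W_a$ is triple isomorphic to a C$^*$-algebra, every triple derivation from $W$ to $X$ is continuous on $W_a$. Given $x\in W_a$, choose a triple derivation $D'$ which agrees with $\Delta$ at $a$ and at $x$. The kernel of $(D-D')|_{W_a}$ is a closed subtriple containing $a$, so it is all of $W_a$. Hence $\Delta(x)=D'(x)=D(x)$. This shows that $\Delta$ is quasi-linear, and by Proposition~\ref{p:quasi} it is linear and bounded.

The mapping
\[
\Phi(a,b,c)=\Delta\{a,b,c\}-\{\Delta a,b,c\}-\{a,\Delta b,c\}-\{a,b,\Delta c\}
\]
is therefore linear and symmetric in $a$ and $c$, and conjugate linear in $b$. Using a triple derivation which agrees with $\Delta$ at $a$ and at $\{a,a,a\}$, we get $\Phi(a,a,a)=0$. Replacing $a$ by $a+\lambda b$ and taking the coefficient of $\bar\lambda$, we get $\Phi(a,b,a)=0$. Polarization in $a$ now gives $\Phi=0$.
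\end{proof}

\begin{remark}\label{r:hilbert}
Theorem~\ref{t:2local} does not extend to all JBW$^*$-triples. Let $W$ be a Hilbert space of dimension at least $2$, with
\[
\{a,b,c\}=\tfrac12\bigl(\langle a,b\rangle c+\langle c,b\rangle a\bigr).
\]
Extend the inner product to a hermitian form on $W\oplus\mathbb{C}$ with radical $\mathbb{C}$. The same formula defines a Jordan triple product on $W\oplus\mathbb{C}$. It makes $X=\mathbb{C}$ a Banach triple $W$-module, with $\{a,b,x\}=\frac12\langle a,b\rangle x$ and $\{a,x,b\}=0$. Every linear functional on $W$ is a triple derivation into $X$. Hence every homogeneous function from $W$ to $\mathbb{C}$, additive or not, is a 2-local triple derivation.
\end{remark}

We end with two questions which our methods do not settle.

\begin{problem}
Let $M$ be a factor of type II$_1$, and let $\mu:\PP(M)\to\mathbb{R}$ be a measure which is not orthogonally bounded. Must $\mu$ be the restriction of an additive mapping from $M_{sa}$ to $\mathbb{R}$?
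\end{problem}

\begin{problem}
For which JBW$^*$-triples of type I does the conclusion of Theorem~\ref{t:2local} hold? {\rm(}See Remark~\ref{r:hilbert}.{\rm)}
\end{problem}

\end{document}
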